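\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}

\title{Quasisymmetry groups of postcritically finite Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Julia set of a postcritically finite rational map with non-empty Fatou set, and suppose that no set of at most two points disconnects $J$. We prove that the quasisymmetry group of $J$ is a countable discrete convergence group, that its finitely generated subgroups are all virtually free, and that it is finite unless finite sets cut arbitrarily small pieces off $J$. One argument covers carpets, gaskets, necklaces and their hybrids. We also construct postcritically finite Julia sets that are not clusters and have infinite quasisymmetry groups. This answers a problem of Gao, Yang and Zeng in the negative.
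\end{abstract}

\maketitle

\section{Introduction}

The {\bf quasisymmetry group} $\QS(X)$ of a compact set $X\subseteq\Cb$ consists of the restrictions to $X$ of the orientation-preserving quasiconformal homeomorphisms of $\Cb$ that preserve $X$. The set is {\bf quasisymmetrically rigid} if all of these are restrictions of M\"obius transformations. Determining this group is a basic step in the quasiconformal classification of fractals \cite{Bon06}.

For Julia sets of {\bf postcritically finite} ({\bf PCF}) rational maps, the known answers vary widely. Bonk, Lyubich and Merenkov \cite{BLM} showed that the group is a finite M\"obius group when the Julia set is a Sierpi\'nski carpet; see also \cite{QYZ}. For the Apollonian gasket Julia set it is countably infinite \cite{LLMM}. For the Basilica it contains Thompson's group $T$ \cite{LM}, and many other finitely ramified Julia sets have large groups as well \cite{BF,LMM}. Recently Gao, Yang and Zeng \cite{GYZ} proved that it is dihedral for every PCF McMullen map $z^n+\lambda/z^n$, by separate arguments for each of the four topological types in that family.

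A Julia set is a {\bf cluster} if any two Fatou domains are joined by a curve that meets it in a countable set. The flexible examples above are clusters, and it is asked in \cite[Problem 1]{GYZ} whether every PCF Julia set that is not a cluster is rigid, provided the Fatou set is non-empty.

We show that the answer is no. Our main result is a structure theorem for $\QS(J)$ whose only topological hypothesis is the absence of cut points and cut pairs. It applies to clusters and non-clusters alike.

\subsection{Statement of main results}
A sequence of homeomorphisms $h_j$ of a compact space $X$ {\bf collapses} if there are points $a,b\in X$ such that $h_j\to b$ locally uniformly on $X\sm\{a\}$. In that case $h_j^{-1}\to a$ locally uniformly on $X\sm\{b\}$. A group of homeomorphisms is a {\bf discrete convergence group} if every sequence of distinct elements has a collapsing subsequence.

\begin{thm}[Quasisymmetry group]\label{main1}
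Let $f$ be a PCF rational map with non-empty Fatou set, and suppose that no set of at most two points disconnects its Julia set $J$. Then $\QS(J)$ is a countable discrete convergence group on $J$, and every finitely generated subgroup of $\QS(J)$ is virtually free.
\end{thm}

Finite groups count as virtually free. In particular, $\QS(J)$ contains neither $\mathbb{Z}^2$, nor a closed hyperbolic surface group, nor a Thompson group.

The hypothesis says exactly that the Fatou domains are Jordan domains and that any two of them touch in at most one point. It holds for carpets, for the Apollonian gasket Julia set, and for the necklaces of \cite{GYZ}. It cannot be omitted: the conclusion fails for the Basilica, which has cut points, and for the circle, which has cut pairs. Under this hypothesis, $\QS(J)$ also contains every quasisymmetric self-map of $J$ that extends to an orientation-preserving homeomorphism of $\Cb$. This follows from the extension argument of \cite[Proposition 5.1]{Bon11}, as in \cite[Section 8]{GYZ}.

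The gasket shows that the group can be infinite. The next theorem identifies the feature that makes this possible.

\begin{thm}[Finiteness criterion]\label{main2}
Let $J$ be as in Theorem \ref{main1}. If $\QS(J)$ is infinite, then $J$ has non-empty relatively open subsets of arbitrarily small diameter whose relative boundaries are finite.
\end{thm}

For example, finite sets do disconnect a necklace. However, each of its non-empty open subsets meets infinitely many disjoint Jordan curves of definite size that lie in the Julia set. So Theorem \ref{main2} gives a finite group without any computation.

\begin{thm}[Failure of rigidity]\label{main3}
There are hyperbolic PCF maps $z^2+c+\lambda/z^2$ whose Julia sets are not clusters and are not quasisymmetrically rigid. Their quasisymmetry groups contain an infinite dihedral group.
\end{thm}

The first assertion of Theorem \ref{main1} needs no dynamics. We call a non-empty compact set $X\subset\Cb$ of zero area a {\bf packing} if its complementary components, called {\bf holes}, have the following two properties.
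\begin{itemize}
\item[(P1)] The holes are Jordan domains, and the closures of two distinct holes have at most one common point.
\item[(P2)] There is a constant $C$ such that $\sum_U\diam(U\cap B)^2\le Cr^2$ for every spherical disk $B$ of radius $r$, the sum being over all holes.
\end{itemize}

\begin{thm}\label{thm:packing}
For every packing $X$, the group $\QS(X)$ is a countable discrete convergence group on $X$. An element that fixes three points of $X$, or three holes with pairwise disjoint closures, is the identity.
\end{thm}

No common bound on the dilatations is assumed, so Theorem \ref{thm:packing} is not a normal family statement. It extends the three-circle theorem of Bonk and Merenkov \cite{BM} from carpets to sets whose holes touch.

\subsection{Outline of the proof and main techniques}
Theorem \ref{thm:packing} comes from a length--area estimate in which a curve is charged only for the holes that it crosses. Since a packing has zero area, the dilatation drops out. This way of measuring length goes back to Schramm \cite{Sch}, and related estimates appear in \cite{Bon11,BM,Nta}.

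We then apply Theorem \ref{thm:packing} to the tangents of $J$. This shows that a local symmetry of $J$ close to the identity, with controlled dilatation, is the identity (Proposition \ref{prop:local}). For carpets, that step is Merenkov's rigidity theorem for Schottky maps \cite{Mer}; our proof uses no round model. As in \cite{BLM}, local rigidity forces a {\bf dynamical relation}. Here it takes the form $f^a\circ\xi=f^b$, near a fixed point of an element $\xi$ of infinite order.

Such a relation need not spread over all of $J$. The central point is that it can stop only at finitely many places (Proposition \ref{prop:continuation}). It does have to stop, because $\xi$ has attracting behavior somewhere on $J$ and $f$ does not. The resulting finite cut shows that every finitely generated subgroup containing $\xi$ has more than one end. A uniform bound on torsion and the theorems of Stallings and Linnell then give Theorem \ref{main1}.

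For Theorem \ref{main3} we insert the carpet of $z^2-1/(16z^2)$ into a perturbation of $z^2-2$. The insertion takes place at so small a scale that a cut point of $[-2,2]$ survives, and the two sides of this cut point can be exchanged.

\subsection{Further problems and generalizations}
Two natural strengthenings are not proved here. We do not show that $\QS(J)$ itself is finitely generated, and we do not claim that the finite groups of Theorem \ref{main2} consist of M\"obius transformations.

\begin{prob}
Under the hypotheses of Theorem \ref{main1}, is $\QS(J)$ finitely generated?
\end{prob}

Section \ref{sec2} collects the geometry of packings, Fatou domains and tangents. Section \ref{sec3} proves Theorem \ref{thm:packing} and the bound on torsion. Sections \ref{sec4} and \ref{sec5} establish local rigidity and the dynamical relation, and Section \ref{sec6} deduces Theorems \ref{main1} and \ref{main2}. Section \ref{sec7}, which is independent of the others, proves Theorem \ref{main3}.

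\section{Packings, Fatou domains and tangents}\label{sec2}
This section shows that $J$ is a packing and that its tangents are built from packings. Distances are spherical, except that we use Euclidean coordinates when we rescale. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\subsection{Topology of packings}
By (P2), the diameters of the holes of a packing are square summable. A {\bf star} is a set of holes, possibly empty, with a common boundary point. Stars are finite by (P2).

Property (P2) holds if all but finitely many holes are uniformly {\bf fat}. This means that $\mathrm{area}(U\cap B(z,t))\ge ct^2$ for $z\in\ol U$ and $t\le\diam U$. Uniform quasidisks are uniformly fat \cite{Sch}.

\begin{lema}\label{lem:top}
Let $X$ be a packing.
\begin{enumerate}
\item $X$ is a locally connected continuum, and $X\sm F$ is path connected whenever $\#F\le2$.
\item Every disk centered on $X$ contains the closure of a hole.
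\end{enumerate}
\end{lema}

\begin{proof}
(1) Let $F\subset X$ have at most two points. By (P1), there is at most one hole $U_0$ whose boundary contains two points of $F$. Let $\chi$ be a locally constant function on $X\sm F$. For each hole $U\ne U_0$, the set $\pa U\sm F$ is connected, so we may extend $\chi$ to $U$ by its value there. The diameters of the holes tend to zero, so the extension is locally constant on the connected set $\Cb\sm(U_0\cup F)$. Hence $X\sm F$ is connected. A continuum whose complementary domains are Jordan domains with diameters tending to zero is locally connected \cite[Chapter VI]{Why42}. Its connected open subsets are therefore path connected.

(2) Otherwise a smaller concentric disk is covered by the closures of finitely many holes. Two of them then share infinitely many boundary points, contrary to (P1).
\end{proof}

\begin{lema}\label{lem:small}
Let $X$ be a packing and $\eps>0$. There is $\delta>0$ with the following property. Let $Z$ be the union of the closed holes of a star, and let $\gamma$ be a Jordan curve such that every component of $\gamma\sm Z$ has diameter less than $\delta$. Then one of the two components of $\Cb\sm\gamma$ contains no subcontinuum of $X$ of diameter at least $\eps$.
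\end{lema}

\begin{proof}
We first note that the sets $Z$ are uniformly locally connected: points of $Z$ at distance less than $\delta$ are joined in $Z$ by an arc whose diameter tends to $0$ with $\delta$, uniformly over all stars. Indeed, only finitely many holes exceed a given size, each closed hole is locally connected, and two of them meet only at the common point $p$ of the star.

We may assume that $\gamma$ meets $Z$, since otherwise $\gamma$ is small. The set $\Omega=\Cb\sm Z$ is a simply connected domain. Suppose that both sides of $\gamma$ contain subcontinua of $X$ of diameter at least $\eps$. Each contains a subcontinuum of diameter at least $\eps/3$ that avoids $p$. Every point of $X\sm\{p\}$ lies in $\ol\Omega$ and has arbitrarily small neighborhoods whose intersections with $\Omega$ are connected. Hence $\Omega\sm\gamma$ has two distinct components $\Omega_1,\Omega_2$ of diameter at least $\eps/3$.

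Since $\Omega$ is simply connected, a single component $\alpha$ of $\gamma\cap\Omega$ separates $\Omega_1$ from $\Omega_2$ in $\Omega$. Close up $\alpha$ by a short arc in $Z$. We obtain a Jordan curve of small diameter with $\Omega_1$ and $\Omega_2$ on different sides. This is impossible for small $\delta$.
\end{proof}

\subsection{Geometry of Fatou domains}
From now until the end of Section \ref{sec6}, $f$ and $J$ are as in Theorem \ref{main1}, and $\infty\notin J$. The set $J$ is connected and locally connected, and the Fatou domains are simply connected. They satisfy (P1). Otherwise, two internal rays of one domain, or two pairs of internal rays of two domains, would form a Jordan curve that separates $J$ and meets it in at most two points.

We need a univalent form of the conformal elevator of \cite{BLM}.

\begin{lema}\label{lem:elevator}
There are constants $r_0,m_0$ such that for all $x\in J$ and $r\le r_0$ there is a conformal map $\phi$ on $B(x,r)$ with
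\[
\phi^{-1}(J)=J\cap B(x,r),\qquad |\phi'|\asymp1/r,\qquad f^m\circ\phi=f^n .
\]
Here $0\le m\le m_0$, and $n\to\infty$ as $r\to0$.
\end{lema}

\begin{proof}
Fix a small $\eps$ such that disks of radius $2\eps$ centered on $J$ contain at most one postcritical point, and none from the Fatou set. Let $n$ be maximal with $\diam f^i(B(x,r))\le\eps$ for all $i\le n$. Then $\diam f^n(B(x,r))\asymp1$. Let $D=B(f^n(x),2\eps)$, and let $D'$ be the component of $f^{-n}(D)$ containing $x$.

The map $f^n:D'\to D$ is conformal, or it is a cyclic cover of some degree $d$ branched over a postcritical point $p$. The degree is bounded, because $J$ contains no periodic critical point. For each of the finitely many pairs $(p,d)$ that occur, fix $m$ and a point at which $f^m$ has value $p$ and local degree $d$. If $d=1$, take $m=0$. The corresponding component $D''$ of $f^{-m}(D)$ is a cover of $D$ isomorphic to $D'$. So there is a conformal map $\phi:D'\to D''$ with $f^m\circ\phi=f^n$.

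Since $m$ is bounded, $\diam\phi(B(x,r))\asymp1$. The annulus $D'\sm\ol{B(x,r)}$ has modulus bounded below, so Koebe's theorem gives $|\phi'|\asymp1/r$.
\end{proof}

\begin{lema}\label{lem:geometry}
There are constants $\Lambda>1$ and $c>0$ with the following properties, for $z\in J$ and $0<r\le1$.
\begin{enumerate}
\item Let $U_1,U_2,U_3$ be Fatou domains, not necessarily distinct, of diameter at least $\Lambda r$, and let $z_i\in\pa U_i\cap B(z,r)$. Then there is a point $y$ that is joined to each $z_i$ by a possibly degenerate arc in $\pa U_i\cap B(z,\Lambda r)$.
\item The Fatou domains are uniform quasidisks. Moreover, $J$ has {\bf bounded turning}: any two of its points lie in a subcontinuum whose diameter is comparable to their distance.
\item The disk $B(z,r)$ contains a Fatou domain of diameter at least $cr$.
\end{enumerate}
In particular, $J$ is porous and is a packing.
\end{lema}

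\begin{proof}
(1) Suppose that this fails for a sequence of configurations with $\Lambda\to\infty$. Apply Lemma \ref{lem:elevator} to $B(z,R)$, where $R=\sqrt\Lambda\,r\to0$. The component of $U_i\cap B(z,R)$ adjacent to $z_i$ reaches $\pa B(z,R)$. So $\phi$ maps it into a Fatou domain $U_i'$ of definite diameter. Along a subsequence, the domains $U_i'$ are constant and $\phi(z)$ converges to a point $y'$. Then $\phi(z_i)\to y'$, so $y'\in\pa U_i'$.

Choose a small half-disk neighborhood $O_i$ of $y'$ in $\ol{U_i'}$. For late terms of the sequence, $O_i$ lies in $\phi(B(z,R))$ and is a neighborhood of $\phi(z_i)$ in $\ol{U_i'}$. The set $\phi^{-1}(O_i\cap U_i')$ is connected, lies in the Fatou set, and meets $U_i$. Hence $\phi^{-1}(O_i\cap\pa U_i')$ is an arc in $\pa U_i\cap B(z,R)$ through $z_i$ and $y=\phi^{-1}(y')$. This is a contradiction.

(2) Statement (1) with $U_1=U_2=U_3$ is Ahlfors' three-point condition. For bounded turning, join two points of $J$ by a geodesic and replace its subarcs in Fatou domains by short boundary arcs.

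(3) The proof of Lemma \ref{lem:top}\,(2) applies to $J$. By compactness, (3) holds for $r$ bounded below. Lemma \ref{lem:elevator} gives the other scales.
\end{proof}

\subsection{Tangents}
A {\bf tangent} is a Hausdorff limit $Y$ in $\Cb$ of sets $(J-z_j)/r_j$, where $z_j\in J$ and $r_j\to0$. Its holes are limits of rescaled Fatou domains, hence uniform quasidisks. Statements (2) and (3) of Lemma \ref{lem:geometry} pass to $Y$ at all Euclidean scales, so $Y$ has zero area.

Statement (1) has two consequences. First, if two holes of $Y$ touch at a finite point, then the approximating domains touch at points converging to it. So two holes have at most one common finite boundary point. Second, any three holes that meet a disk of radius $r$ centered on $Y$, and have diameters much larger than $r$, have a common finite boundary point.

Thus (P1) can fail only for unbounded holes. If there are at least two of these, they all meet at $\infty$ and at a single finite point, which we call the {\bf pole} of $Y$.

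\begin{lema}\label{lem:tangent}
Let $Y$ be a tangent.
\begin{enumerate}
\item If $Y$ has at most one unbounded hole, then $Y$ is a packing.
\item Suppose that $Y$ has a pole $y$, or that $Y$ is invariant under a map $z\mapsto y+\lambda(z-y)$ with $|\lambda|>1$. Then every component of $\widetilde Y=\{w\in\C:y+e^w\in Y\}$, together with $\infty$, is a packing.
\end{enumerate}
\end{lema}

\begin{proof}
Statement (1) follows from the discussion above. In both cases of (2), every hole $W$ with $y\notin\pa W$ satisfies
\begin{equation}\label{eq:whitney}
\diam W\le C\dist(W,y).
\end{equation}
In the first case, this follows from the second consequence above, applied to $W$ and two unbounded holes. In the second case, it follows by rescaling with powers of $\lambda$, since only finitely many holes of definite size meet the unit disk about $y$. In the second case the holes with $y$ on their boundary are finitely many and are permuted by the dilation, so they are unbounded.

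Remove $y$ and the unbounded holes from $\C$, and let $\Sigma$ be a component of the lift of what remains. If there is no unbounded hole, then $\Sigma=\C$. Otherwise $\Sigma$ is a closed topological strip, and its complement consists of two Jordan domains that touch only at $\infty$.

Put $Z=(\widetilde Y\cap\Sigma)\cup\{\infty\}$. Its holes are the complementary domains of $\Sigma$ and the lifts in $\Sigma$ of the bounded holes of $Y$. They satisfy (P1). All but finitely many are lifts of uniform quasidisks satisfying \eqref{eq:whitney}. These lifts are uniformly bounded and uniformly fat in $\C$, hence uniformly fat in $\Cb$. So $Z$ is a packing. By Lemma \ref{lem:top}, $Z\sm\{\infty\}$ is connected, so it is a component of $\widetilde Y$.
\end{proof}

\section{The convergence property}\label{sec3}
In this section we prove Theorem \ref{thm:packing} and bound the orders of the finite subgroups of $\QS(J)$.

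\subsection{A length--area estimate}
Let $X$ be a packing, let $h$ be a quasiconformal map preserving $X$, and let $u$ be a Lipschitz function on $\Cb$. The function $u\circ h^{-1}$ is continuous and lies in $W^{1,2}$, and $X$ has zero area. The coarea formula for Sobolev functions \cite{MSZ} therefore gives
\begin{equation}\label{eq:null}
\mathcal H^1\big(h(X\cap u^{-1}(t))\big)=0\qquad\text{for almost every }t .
\end{equation}
For such $t$ and any connected set $\alpha\subseteq u^{-1}(t)$, the diameter of $h(\alpha)$ is at most the sum of $\diam h(U)$ over the holes $U$ that meet $\alpha$. To see this, project $h(\alpha)$ to the line by the distance from one of its points.

The next lemma is a version of the Courant--Lebesgue lemma.

\begin{lema}\label{lem:annuli}
For every packing $X$ and every $\eps>0$ there is an integer $N$ with the following property. Let $A_k=B(x,2t_k)\sm\ol{B(x,t_k)}$, $0\le k\le N+1$, be disjoint annuli with $t_k$ decreasing. Suppose that for $1\le k\le N$ the set $\mathcal S_k$ of holes meeting both $A_{k-1}$ and $A_{k+1}$ is a star. Then every $h\in\QS(X)$ satisfies at least one of the following.
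\begin{enumerate}
\item $\diam h(E)<\eps$ for every continuum $E\subseteq X\cap B(x,t_{N+1})$.
\item $\diam h(E)<\eps$ for every continuum $E\subseteq X\sm B(x,2t_0)$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\mathcal F_k$ be the set of holes that meet $A_k$ and are not in $\mathcal S_k$. A hole belongs to $\mathcal F_k$ for at most two values of $k$. Since $h$ permutes the holes, there is $k\in\{1,\dots,N\}$ with
\[
\sum_{U\in\mathcal F_k}(\diam h(U))^2\le C/N ,
\]
where $C$ depends only on $X$. Write $S_t=\pa B(x,t)$. By the Cauchy--Schwarz inequality and (P2),
\[
\int_{t_k}^{2t_k}\sum_{\substack{U\in\mathcal F_k\\U\cap S_t\ne\emptyset}}\diam h(U)\,dt
\le\sum_{U\in\mathcal F_k}\diam(U\cap B(x,2t_k))\diam h(U)\le \frac{C't_k}{\sqrt N}.
\]
Choose $t$ for which \eqref{eq:null} holds with $u=\dist(\cdot,x)$ and the integrand is at most $C'/\sqrt N$. Outside the closed holes of the star $h(\mathcal S_k)$, every component of $h(S_t)$ has diameter at most $C'/\sqrt N$. For large $N$, Lemma \ref{lem:small} applies to $h(S_t)$.
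\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}
We use Ker\'ekj\'art\'o's theorem: every compact group of orientation-preserving homeomorphisms of the sphere is topologically conjugate to a subgroup of $SO(3)$; see \cite{Kol}.

For each hole, fix a homeomorphism from the closed unit disk onto its closure. A homeomorphism of $X$ that permutes the boundaries of the holes then extends radially to all the holes. This {\bf cone extension} is a continuous injective homomorphism into the homeomorphism group of $\Cb$.

\medskip\noindent\textbf{Step 1.} \emph{Every sequence $h_j$ in $\QS(X)$ has a subsequence that collapses or converges uniformly to a homeomorphism.}

Suppose that the sequence is not equicontinuous at $a\in X$. After passing to a subsequence, there are points $z_j\to a$ in $X$ with $\dist(h_j(z_j),h_j(a))\ge\eps_0>0$. Let $\eps<\eps_0$. Choose annuli $A_0,\dots,A_{N+1}$ about $a$ inside $B(a,\eps)$, decreasing so fast that any hole meeting two of them has $a$ on its boundary. Lemma \ref{lem:annuli} applies to them.

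Since $X$ is locally connected, alternative (1) fails for large $j$, so (2) holds. Thus $\diam h_j(E)\to0$ for every continuum $E\subset X\sm\{a\}$. By Lemma \ref{lem:top}, each compact subset of $X\sm\{a\}$ lies in such a continuum. Hence a subsequence collapses.

The same argument applies to $h_j^{-1}$. If both sequences are equicontinuous, the Arzel\`a--Ascoli theorem gives the other alternative.

\medskip\noindent\textbf{Step 2.} \emph{The group $\Gamma$ of elements fixing three given holes with pairwise disjoint closures is trivial.}

No sequence in $\Gamma$ collapses, because the limit $b$ would lie in all three closures. By Step 1, the closure of $\Gamma$ is a compact group. Its cone extension fixes the centers of the three holes, so it is trivial by Ker\'ekj\'art\'o's theorem.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

Three such holes exist by Lemma \ref{lem:top}\,(2). An element is determined by their images, so $\QS(X)$ is countable. If a sequence $h_j$ converges uniformly to a homeomorphism, then these images are eventually constant, and hence so is $h_j$. By Step 1, $\QS(X)$ is a discrete convergence group.

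Finally, the elements fixing three given points cannot collapse, so they form a finite group. Its cone extension is conjugate to a group of rotations with three common fixed points, and is therefore trivial. \qed

\subsection{Finite subgroups}

\begin{prop}\label{prop:torsion}
The finite subgroups of $\QS(J)$ have bounded order.
\end{prop}

\begin{proof}
A finite subgroup of $SO(3)$ is cyclic, dihedral, or of order at most $60$. So it suffices to bound the order $N\ge2$ of a single element. Let $\xi$ be its cone extension, which is conjugate to a rotation.

To each of the two fixed points of $\xi$ we attach a set: the point itself if it lies in $J$, and the closure of its Fatou domain otherwise. Call these sets $A$ and $A'$, with $\diam A\le\diam A'$. They are disjoint, since otherwise $\xi$ would have a third fixed point. For the same reason, $\langle\xi\rangle$ acts freely on the remaining Fatou domains.

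Let $r=\dist(A,A')$. By Lemma \ref{lem:geometry}\,(1), $\diam A\le Cr$. Let $D$ be a disk of radius comparable to $r$ that contains the $r$-neighborhood of $A$. For a Fatou domain $U$ put
\[
\rho(U)=\diam(U\cap D),\qquad \bar\rho(U)=\frac1N\sum_{k=0}^{N-1}\rho(\xi^k(U)).
\]
Then $\|\bar\rho\|_{\ell^2}\le\|\rho\|_{\ell^2}\le Cr$. If $U\not\subset A\cup A'$, the free action also gives $\bar\rho(U)\le Cr/\sqrt N$.

Let $u=\dist(\cdot,A)$ and $r/3<t<2r/3$. Let $O_t$ be the component of $\{u>t\}$ containing $A'$. Its boundary $\gamma_t$ is a continuum in $u^{-1}(t)$ that separates $A$ from $A'$. Each $\xi^k(\gamma_t)$ meets $\gamma_t$. Otherwise $\xi^k$ or $\xi^{-k}$ would map $\ol{O_t}$ into $O_t$, which is impossible for a map of finite order.

Let $p$ be a point of intersection. The disk $B(p,r/3)\subset D$ misses $A\cup A'$, so the separating continuum $\xi^k(\gamma_t)$ must leave it. By \eqref{eq:null}, for almost every $t$ and all $k$,
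\[
\sum_{U\cap\gamma_t\ne\emptyset}\rho(\xi^k(U))\ge r/3 .
\]
Averaging over $k$ and integrating over $t$, we obtain
\begin{equation}\label{eq:average}
\frac{r^2}{9}\le\sum_{U\not\subset A\cup A'}\rho(U)\bar\rho(U).
\end{equation}

For $\delta>0$, at most $C\delta^{-2}$ domains have $\rho(U)\ge\delta r$. They contribute at most $C\delta^{-2}r^2/\sqrt N$ to the sum. By fatness, the sum of $\rho(U)^2$ over the other domains is at most a constant times the area of the $2\delta r$-neighborhood of $(J\cap D)\cup\pa D$. Since $J$ is porous, this area is at most $C\delta^{\kappa}r^2$ for some fixed $\kappa>0$. Now \eqref{eq:average} gives
\[
1\le C\delta^{-2}N^{-1/2}+C\delta^{\kappa/2},
\]
with $C$ depending only on $f$. Choosing $\delta$ small bounds $N$.
\end{proof}

\section{Local rigidity and unique continuation}\label{sec4}
In this section we apply Theorem \ref{thm:packing} to tangents. If a tangent $Y$ has a pole $y$, its {\bf blocks} are the components of $Y\sm\{y,\infty\}$. Otherwise its only block is $Y\sm\{\infty\}$.

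A quasiconformal homeomorphism of $\C$ that preserves $Y$ fixes the pole, if there is one, and so lifts to logarithmic coordinates about it. Lemma \ref{lem:tangent} and Theorem \ref{thm:packing} therefore give the following.

\begin{lema}\label{lem:block}
Let $h$ be a quasiconformal homeomorphism of $\C$ that preserves a tangent $Y$, and let $Z$ be a block. Suppose that $h$ fixes three points of $Z$, or three bounded holes with pairwise disjoint closures and with boundaries in $Z$. Then $h$ is the identity on $Z$.
\end{lema}

\begin{prop}[Local rigidity]\label{prop:local}
For every $K$ there is $\eta>0$ with the following property. Let $z\in J$ and $r\le1$, and let $h:B(z,r)\to\C$ be a $K$-quasiconformal embedding with $h^{-1}(J)=J\cap B(z,r)$. If $|h(w)-w|\le\eta r$ for all $w\in J\cap B(z,r)$, then $h$ is the identity on $J\cap B(z,r/2)$.
\end{prop}

\begin{proof}
Suppose that there are counterexamples $h_j$ on $B(z_j,r_j)$ with $\eta_j\to0$. Put $\delta_j(w)=|h_j(w)-w|$ and $N_j=\eta_j^{-1/2}$. We select base points as in the rescaling lemmas of Brody and Hofer.

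Start at a point $w\in J\cap B(z_j,r_j/2)$ with $\delta_j(w)>0$. If some $w'\in J$ satisfies $|w'-w|\le N_j\delta_j(w)$ and $\delta_j(w')>2\delta_j(w)$, move to $w'$ and repeat. The total distance traveled is at most $2N_j\eta_jr_j=o(r_j)$. So the process stays in the disk and stops at some point $w_j$.

Rescale about $w_j$ by the factor $1/\delta_j(w_j)$. A subsequence converges to a quasiconformal homeomorphism $h$ of $\C$ that preserves a tangent $Y$ and satisfies
\[
|h(0)|=1,\qquad |h(w)-w|\le2\quad\text{for all }w\in Y\cap\C .
\]
The point $0$ is not fixed, so it is not a pole, and it lies in a block $Z$.

The block $Z$ is unbounded. Let $w\in Z$ be far from $0$. By bounded turning, $Y\cap B(w,c|w|)\subset Z$ for a fixed $c>0$. This disk contains a hole of diameter comparable to $|w|$. That hole is a uniform quasidisk, so it contains a round disk of radius greater than $2$. Since $h$ moves its boundary by at most $2$, the hole is fixed by $h$. Taking three such points $w$ far apart, we see from Lemma \ref{lem:block} that $h$ is the identity on $Z$. This contradicts $h(0)\ne0$.
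\end{proof}

\begin{prop}[Unique continuation]\label{prop:continuation}
Let $\xi\in\QS(J)$ and $a,b\ge0$. Let $K$ be a component of
\[
\{z\in J: f^a(\xi(z))=f^b(z)\}.
\]
Then the boundary of $K$ relative to $J$ is finite.
\end{prop}

\begin{proof}
Write $F_1=f^a\circ\xi$ and $F_2=f^b$. Suppose that distinct points $c_j\in\pa K$ converge to $c$. Then $c\in\pa K$, and we may assume that $c_j\ne c$.

Rescale the source about $c$ by the factor $1/|c_j-c|$. Rescale the target about $F_1(c)=F_2(c)$ by the factor $1/|F_2(c_j)-F_2(c)|$; note that $F_1(c_j)=F_2(c_j)$. Along a subsequence we obtain tangents $Y$ and $Y'$, a limit $c^*$ of the points $c_j$ with $|c^*|=1$, and limit maps $\hat F_1,\hat F_2$ with $\hat F_i^{-1}(Y')=Y$. Each $\hat F_i$ has the form $g_i(z)^{d_i}$, where $g_i$ is a quasiconformal homeomorphism of $\C$ fixing $0$ and $d_i$ is the local degree of $F_i$ at $c$. Since $K$ is a non-degenerate continuum, $\hat F_1=\hat F_2$ on non-degenerate subcontinua of $Y$ through $0$ and through $c^*$.

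\medskip\noindent\textbf{Claim.} \emph{For $z^*=0$ or for $z^*=c^*$, both limit maps are injective near $z^*$ and agree on a neighborhood of $z^*$ in $Y$.}

\medskip\noindent\textbf{Case 1.} $d_1=d_2=1$. One of the points $0$ and $c^*$ is not a pole; call it $z^*$. The map $\hat F_2^{-1}\circ\hat F_1$ fixes infinitely many points of the block containing $z^*$. Lemma \ref{lem:block} gives the claim.

\medskip\noindent\textbf{Case 2.} $d_1>1$ or $d_2>1$. Then $f^b(c)$ is postcritical, so $c$ is mapped to a repelling cycle. Lifting the return map of that cycle gives a repelling conformal germ at $c$ that preserves $J$. Hence $Y$ is invariant under a dilation about $0$.

Both $\hat F_i$ are coverings of $\C^*$, so they lift to quasiconformal homeomorphisms $\tilde F_i$ of the logarithmic plane. Choose lifts that agree at a logarithm $w^*$ of $c^*$. They then agree on a non-degenerate subcontinuum of $\widetilde Y$ through $w^*$. So $\tilde F_2^{-1}\circ\tilde F_1$ preserves the component of $\widetilde Y$ containing $w^*$ and fixes infinitely many of its points. By Lemma \ref{lem:tangent}\,(2) and Theorem \ref{thm:packing}, it is the identity on that component. This proves the claim with $z^*=c^*$.

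\medskip
Now let $j$ be large, and let $z$ be $c$ or $c_j$, according as $z^*$ is $0$ or $c^*$. By the claim, Proposition \ref{prop:local} applies to the branch of $F_2^{-1}\circ F_1$ fixing $z$, on a disk about $z$ of radius comparable to $|c_j-c|$. Thus $F_1=F_2$ on a neighborhood of $z$ in $J$. Since $J$ is locally connected, $z$ is an interior point of $K$. This is a contradiction.
\end{proof}

\section{Dynamical relations at fixed points}\label{sec5}
In this section we show that every element of infinite order agrees with the dynamics near a fixed point, up to taking a power. We then use this relation to cut $J$ by a finite set.

We need two standard facts about a discrete convergence group on $J$; see \cite{Tuk,Bow}.
\begin{itemize}
\item[(C1)] An element $\xi$ of infinite order has fixed points $x^+$ and $x^-$, possibly equal, such that $\xi^{\pm k}\to x^\pm$ locally uniformly on $J\sm\{x^\mp\}$ as $k\to+\infty$.
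\item[(C2)] An infinite torsion subgroup preserves a set of one or two points.
\end{itemize}

\begin{lema}\label{lem:displacement}
Let $\xi$ be a quasiconformal map that preserves $J$ and fixes $x\in J$. Then $|\xi(z)-x|\asymp|z-x|$ for $z$ near $x$.
\end{lema}

\begin{proof}
Suppose not. Since $\xi$ is quasisymmetric, after replacing it by $\xi^{-1}$ if necessary, there are $r_j\to0$ and $M_j\to\infty$ such that
\[
D_j':=B(x,M_jr_j)\subset\xi(D_j),\qquad D_j:=B(x,r_j).
\]
Fix a non-degenerate continuum $E\subset J\sm\{x\}$, and a disk $D$ about $x$ such that $D\cup\xi^2(D)$ misses $E$. Let $j$ be large.

The sets $\xi^k(J\cap D_j)$ increase strictly with $k$, so the powers $\xi^k$ have a collapsing subsequence. Its exceptional point lies in $\ol{D_j}\subset D_j'$. Hence some of the sets $\xi^k(J\cap D_j')\subset\xi^{k+1}(J\cap D_j)$ meet $E$. So there is a least $k\ge1$ with $\xi^k(J\cap D_j)\not\subset D$. For this $k$,
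\[
\xi^k(J\cap D_j')\subset\xi^{k+1}(J\cap D_j)\subset\xi^2(D),
\]
and therefore $\xi^{-k}(E)\subset J\sm D_j'$. By bounded turning, $J\cap D_j$ lies in a continuum $E'\subset J\cap B(x,Cr_j)$.

Both $\xi^{-k}(E)$ and $E'$ have images under $\xi^k$ whose diameters are bounded below independently of $j$. Between the radii $Cr_j$ and $M_jr_j$ there is room for arbitrarily many annuli $A_i$ with a large fixed ratio $t_i/t_{i+1}$. By Lemma \ref{lem:geometry}\,(1) and (P1), they satisfy the star condition of Lemma \ref{lem:annuli}. This contradicts that lemma.
\end{proof}

Let $\phi$ be a conformal germ that preserves $J$ and has a repelling fixed point at $x\in J$. In a linearizing coordinate, $\phi(z)=\lambda z$, and $J$ agrees near $0$ with a tangent $Y=\lambda Y$. We call the components of $Y\sm\{0,\infty\}$ the {\bf sectors} at $x$. There are finitely many, and there is only one if $Y$ has no pole. Replacing $\phi$ by an iterate, we assume that it preserves each sector.

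Each sector $\Sigma$ has arbitrarily small connected subsets that contain all points of $\Sigma$ near $0$. Indeed, take a continuum $E\subset\Sigma$ that contains $\Sigma\cap\{1\le|z|\le|\lambda|\}$, and consider $\bigcup_{k\ge k_0}\lambda^{-k}E$.

\begin{prop}\label{prop:germ}
Let $H$ be a non-trivial finitely generated subgroup of $\QS(J)$ that fixes $x\in J$. Then there is a germ $\phi$ as above with the following properties.
\begin{enumerate}
\item $f^a\circ\phi=f^b$ for some integers $b>a\ge0$.
\item $H$ permutes the sectors at $x$. On each sector, a subgroup of finite index in $H$ acts near $x$ by powers of $\phi$.
\end{enumerate}
In particular, $H$ is finite or virtually infinite cyclic.
\end{prop}

\begin{proof}
\textbf{Step 1. A commuting germ.}
Apply Lemma \ref{lem:elevator} at $x$ with radii $r_j\to0$. We obtain maps $\phi_j$ with $f^m\circ\phi_j=f^{n_j}$. Pass to a subsequence on which $m$ is constant and $x_j=\phi_j(x)$ converges to a point $x_\infty$.

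Let $\xi$ be one of finitely many non-trivial generators of $H$. By Lemma \ref{lem:displacement}, the maps $\xi_j=\phi_j\circ\xi\circ\phi_j^{-1}$ are defined on a fixed disk about $x_\infty$, and a subsequence converges there to an embedding. They are uniformly quasiconformal. By Proposition \ref{prop:local}, for all large $i$ and $j$ the maps $\xi_i$ and $\xi_j$ agree on a fixed neighborhood of $x_\infty$ in $J$. We arrange this for all the generators.

By Theorem \ref{thm:packing}, $\xi$ has at most two fixed points in $J$. So for large $j$, the only fixed point of $\xi_j$ in that neighborhood is $x_j$. It follows that $x_i=x_j$. For $j$ much larger than $i$, the germ $\phi=\phi_i^{-1}\circ\phi_j$ has a repelling fixed point at $x$ and commutes with $H$ on $J$. It satisfies $f^{n_i}\circ\phi=f^{n_j}$. This gives (1), which persists when $\phi$ is replaced by an iterate.

\medskip\noindent\textbf{Step 2. The action on the tangent.}
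In the linearizing coordinate, each $\xi\in H$ extends uniquely to a map of $Y$ that commutes with $\lambda$. The extension lies in $\QS(Y)$, since it is the restriction of a limit of the maps $\lambda^k\xi(\lambda^{-k}z)$. So $H$ acts on $Y$ and permutes the sectors. An element that is the identity on a sector is trivial, by Theorem \ref{thm:packing} applied to $J$.

Fix a sector and replace $H$ by its stabilizer. If $Y$ has no pole, let $Z=Y$. Otherwise let $Z$ be the packing obtained from a logarithm of the sector, as in Lemma \ref{lem:tangent}\,(2). In both cases, $\lambda$ induces an element $\tau\in\QS(Z)$ that commutes with $H$ and acts freely and cocompactly on the complement $Z^\circ$ of its fixed points.

Fix $z_0\in Z^\circ$. For each $\xi\in H$, choose $k$ such that $w=\tau^k\xi(z_0)$ lies in a fixed compact subset of $Z^\circ$. The map $\tau^k\xi$ sends $z_0,\tau z_0,\tau^2z_0$ to the uniformly separated points $w,\tau w,\tau^2w$. So no sequence of these maps collapses. By Theorem \ref{thm:packing}, there are only finitely many of them. Hence a subgroup of finite index in $H$ acts on $Z$ by powers of $\tau$.
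\end{proof}

\begin{prop}\label{prop:cut}
Every element of infinite order in $\QS(J)$ has a non-zero power $\xi$ for which there is a closed set $K\subset J$ with the following properties. Here $x^\pm$ are the points given by \textup{(C1)} for $\xi$.
\begin{enumerate}
\item The boundary of $K$ relative to $J$ is finite.
\item For each $z\in J\sm\{x^+,x^-\}$, we have $\xi^{-k}(z)\in K$ and $\xi^k(z)\notin K$ for all large $k$.
\item The sets $K$ and $\xi(K)$ coincide in a neighborhood of $x^-$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:germ} to the cyclic group generated by the given element, at one of its fixed points $x$. A suitable positive or negative power $\xi$ preserves all the sectors and agrees near $x$, on some sector $\Sigma$, with a positive power of $\phi$. Then $x=x^-$, and there are $b>a$ such that
\[
f^a\circ\xi=f^b\qquad\text{on $\Sigma$ near $x$}.
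\]
Let $K$ be the component containing $x$ of the subset of $J$ on which this relation holds. It contains all points of $\Sigma$ near $x$. Proposition \ref{prop:continuation} gives (1). By (1), near $x$ each sector lies either in $K$ or in its complement. This gives (3).

Let $z,z'\in J\sm\{x^+,x^-\}$, and join them by a path $\gamma$ in that set. For large $|k|$, the path $\xi^k(\gamma)$ is close to $x^+$ or $x^-$ and avoids both points, so it misses $\pa K$. Thus $\xi^k(z)\in K$ if and only if $\xi^k(z')\in K$. Taking $z'=\xi(z)$, we see that in each direction the orbit of $z$ eventually stays in $K$ or stays outside it. Which of the two happens does not depend on $z$. Backward orbits stay in $K$, because they do so for points of $\Sigma$ near $x$.

Suppose that the forward orbit of $z$ also stays in $K$. Put $w_k=f^a(\xi^k(z))$. For large $k$, the relation gives $w_{k+1}=f^{b-a}(w_k)$. Moreover, $w_k$ converges to $w=f^a(x^+)$. So $w$ is a periodic point in $J$, and it is repelling because $f$ is PCF. An orbit that converges to a repelling fixed point is eventually constant. Hence infinitely many of the distinct points $\xi^k(z)$ lie in the finite set $f^{-a}(w)$. This contradiction proves (2).
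\end{proof}

\section{Ends of quasisymmetry groups}\label{sec6}
We now complete the proofs of the two main theorems. We use the following results from group theory.
\begin{itemize}
\item[(G1)] A finitely generated group whose finite subgroups have bounded order is the fundamental group of a finite graph of groups with finite edge groups, in which each vertex group is finitely generated and has at most one end (Stallings \cite{Sta}, Linnell \cite{Lin}).
\item[(G2)] The fundamental group of a finite graph of finite groups is virtually free \cite{KPS}.
\end{itemize}

\begin{lema}\label{lem:ends}
Every infinite finitely generated subgroup $H$ of $\QS(J)$ contains an element of infinite order and has more than one end.
\end{lema}

\begin{proof}
If $H$ were a torsion group, then by (C2) a subgroup of index at most two would fix a point. It would be finite by Proposition \ref{prop:germ}. So $H$ contains an element $\xi$ as in Proposition \ref{prop:cut}, with an associated set $K$.

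Fix a set $T$ of five points in $J\sm\{x^+,x^-\}$, and define
\[
A=\{h\in H:\#(h(T)\cap K)\ge3\}.
\]
For large $k$ we have $\xi^{-k}\in A$ and $\xi^k\notin A$. So $A$ and $H\sm A$ are both infinite. It remains to show that only finitely many edges of a Cayley graph of $H$ join them.

Otherwise there are a generator $s$ and distinct elements $h_j\in A$ with $h_js\notin A$. Along a subsequence, three fixed points of $T$ are mapped into $K$ by every $h_j$, and three fixed points of $s(T)$ are mapped outside $K$. We may also assume that $h_j^{-1}\to a$ locally uniformly on $J\sm\{b\}$, and that $h_j^{-1}(b)\to a'$. Then the finite sets $h_j^{-1}(\pa K)$ accumulate only on $\{a,a'\}$.

Choose a point $z$ in the first triple and a point $z'$ in the second, both outside $\{a,a'\}$. Join them by a path $\gamma$ in $J\sm\{a,a'\}$. For large $j$, the path $h_j(\gamma)$ runs from $K$ to $J\sm K$ without meeting $\pa K$. This is impossible.
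\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{lem:geometry} and Theorem \ref{thm:packing}, $\QS(J)$ is a countable discrete convergence group. Let $H$ be a finitely generated subgroup. By Proposition \ref{prop:torsion}, (G1) applies to $H$. By Lemma \ref{lem:ends}, all the vertex groups are finite. So $H$ is virtually free by (G2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\QS(J)$ is infinite. Its finite subgroups have bounded order, so it has an infinite finitely generated subgroup. By Lemma \ref{lem:ends}, there are $\xi$ and $K$ as in Proposition \ref{prop:cut}.

Let $L$ be the interior, relative to $J$, of $\xi(K)\sm K$. Its boundary lies in the finite set $\pa K\cup\xi(\pa K)$. It is non-empty by Proposition \ref{prop:cut}\,(2), applied to a point whose orbit avoids $\pa K\cup\{x^+,x^-\}$. By Proposition \ref{prop:cut}\,(3), its closure misses $x^-$. So the open sets $\xi^k(L)$ have finite boundaries and shrink to $x^+$.
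\end{proof}

\section{Non-rigid Julia sets that are not clusters}\label{sec7}
In this section we prove Theorem \ref{main3}. Consider the family
\[
f_{c,s}(z)=z^2+c+\frac{s^2}{4z^2}.
\]
For $s\ne0$, the critical points are $0$, $\infty$ and the four roots of $z^4=s^2/4$. The finite critical values are $c\pm s$. The map $f_{0,i/2}(z)=z^2-1/(16z^2)$ is hyperbolic and PCF, and its Julia set is a Sierpi\'nski carpet separating $0$ from $\infty$; see \cite{BLM,GYZ}.

\begin{proof}[Proof of Theorem \ref{main3}]
\textbf{Step 1. The parameters.}
We rescale near the parameter $(c,s)=(-2,0)$, in the manner of \cite{McM}. Write $f=f_{c,s}$ and $O=\{|z-2|<3\}$. For parameters in a fixed small neighborhood of $(-2,0)$, the map $f$ has a univalent inverse branch $g:O\to\{|z-2|<3/2\}$ close to $\sqrt{z+2}$. Its iterates converge exponentially to a fixed point $\beta(c,s)$ near $2$.

Put $h_k=-g^k$. Since $f$ is even, $f^k\circ h_k$ is the identity. By Koebe's theorem,
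\[
h_k(w)=b_k+\eps_k\,(w+O(w^2))\qquad(|w|\le1/2),
\]
uniformly in $k$ and in the parameters. Here $b_k$ and $\eps_k$ are holomorphic in $(c,s)$, and $b_k\to-\beta$. At $(-2,0)$ we have $c+\beta=0$ and $\pa_c(c+\beta)=2/3$. So for large $k$, the pair $(c-b_k,s)$ is a coordinate system near $(-2,0)$, with uniform bounds, whose range contains a fixed neighborhood of the origin.

Let $e_k$ be the value of $\eps_k$ at the origin of these coordinates, and set
\[
c-b_k=e_k^2c',\qquad s=e_k^2s'.
\]
The numbers $e_k$ tend to $0$ exponentially, while the derivatives of $\log\eps_k$ with respect to the parameters are $O(k)$. Hence $\eps_k/e_k\to1$ for bounded $(c',s')$. We have $f(e_k\zeta)=b_k+e_k^2f_{c',s'}(\zeta)$. Applying $f^k=h_k^{-1}$ gives
\begin{equation}\label{eq:renorm}
e_k^{-1}f^{k+1}(e_k\zeta)\to f_{c',s'}(\zeta),\qquad e_k^{-1}f^k(c\pm s)\to c'\pm s',
\end{equation}
locally uniformly for $(c',s')\in\C^2$ and $\zeta\in\C^*$.

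The two equations $f_{c',s'}(c'\pm s')=0$ hold at $(c',s')=(0,i/2)$. Their Jacobian determinant there is
\[
\det\begin{pmatrix}1+2i&i\\1-2i&i\end{pmatrix}=-4\ne0 .
\]
By \eqref{eq:renorm}, for large $k$ the two equations $f^{2k+1}(c\pm s)=0$ have a common solution with $(c',s')$ close to $(0,i/2)$. From now on $f$ is the corresponding map and $J$ is its Julia set. Every critical point of $f$ is eventually mapped to the superattracting fixed point $\infty$. So $f$ is hyperbolic and PCF.

\medskip\noindent\textbf{Step 2. $J$ is not a cluster.}
The Julia set of $f_{0,i/2}$ is an expanding invariant compact subset of $\C^*$, so it persists under the small perturbation in \eqref{eq:renorm}. Hence $J$ contains a Sierpi\'nski carpet that separates $0$ from $\infty$.

By Whyburn's theorem \cite{Why58}, a homeomorphism of the sphere takes this carpet to the standard one, and the holes containing $0$ and $\infty$ to the middle and outer holes. So $J$ contains uncountably many disjoint Jordan curves that separate $0$ from $\infty$. Let $T$ and $B$ be the Fatou domains containing $0$ and $\infty$, respectively. Every curve from $T$ to $B$ meets $J$ in an uncountable set.

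\medskip\noindent\textbf{Step 3. A non-M\"obius involution.}
We adapt the involution of the Basilica used in \cite{LM}. The map $f:B\to B$ is conformally conjugate to $z^2$. For the polynomial $z^2-2$, the rays of angles $1/3$ and $2/3$ land at the repelling fixed point $-1$. The sector between them that contains $-2$ is mapped conformally onto the other one.

As $k\to\infty$, the maps $f$ converge to $z^2-2$ locally uniformly on $\Cb\sm\{0\}$. Periodic rays landing at a repelling point are stable under such a perturbation, by the argument of \cite[Appendix B]{GM}. So for large $k$, the rays of angles $1/3$ and $2/3$ in $B$ land at a fixed point $\alpha$ near $-1$. They divide the sphere into Jordan domains $W_1\ni-2$ and $W_0\ni0$, and $f:\ol{W_1}\to\ol{W_0}$ is a homeomorphism. Since $f^{-1}(B)=B\cup T$ and $T\subset W_0$, this homeomorphism maps $\ol{W_1}\sm B$ onto $\ol{W_0}\sm B$. These two sets meet only at $\alpha$. Define
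\[
\iota=f\ \text{ on }\ \ol{W_1}\sm B,\qquad \iota=(f|_{\ol{W_1}})^{-1}\ \text{ on }\ \ol{W_0}\sm B .
\]

On the angles of rays, $\iota$ acts by $t\mapsto2t$ on $[1/3,2/3]$ and by $t\mapsto(t+1)/2$ on $[-1/3,1/3]$. Extend $\iota$ to $B$ by this piecewise linear map of angles, keeping potentials fixed. The result is a homeomorphism of $\Cb$ that preserves $J$, is quasiconformal on $B$, and is conformal outside $\ol B$. The domain $B$ is a John domain \cite{CJY}, so its boundary is quasiconformally removable \cite{JS}. Hence $\iota\in\QS(J)$.

The involution $\iota$ agrees with $f$ on an infinite subset of $J$, so it is not the restriction of a M\"obius transformation. Finally, $\sigma(z)=-z$ preserves $J$ and maps $J\cap\ol{W_1}$ into $W_0$. So $\iota\circ\sigma$ maps $J\cap\ol{W_1}$ onto a proper subset of itself, and has infinite order. Thus $\iota$ and $\sigma$ generate an infinite dihedral group.
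\end{proof}

\end{document}
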